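\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{A deformed pairing on Coxeter groups\\ and Sidorenko's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. The length-deformed Hopf pairing of plane posets makes sense in any Coxeter group $W$. We show that each of its terms of top degree gives a reduced factorization, and deduce that $W=(W/U)\,U$ for every principal ideal $U$ of the right weak order. This proves a conjecture stated by Gaetz and Gao for finite Weyl groups, and extends Sidorenko's inequality and its $q$-analogue to all Coxeter groups of finite rank. We also prove that the factorization is always unique if, and only if, $U$ is generated by a separable element.\\

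AMS CLASSIFICATION. 20F55, 06A07, 05E16.

\tableofcontents

\section*{Introduction}

A plane poset $P$ is a finite set with two partial orders, such that any two distinct elements are comparable for exactly one of them. Exchanging the two orders gives another plane poset $\iota(P)$. Sidorenko \cite{Sid} proved that if $P$ has $n$ elements, the sets of linear extensions $S_P$ and $S_{\iota(P)}$ satisfy
$$|S_P|\,|S_{\iota(P)}|\geq n!,$$
with equality exactly for series-parallel posets. A proof by convex geometry is given in \cite{BBS}, and an injective one in \cite{CPP}.

The set $S_P$ is a principal ideal of the weak order of $\Sym_n$ \cite{BW2}, so the question has a meaning in any Coxeter group $W$. For $U\subseteq W$, Bj\"orner and Wachs \cite{BW1} introduced the \emph{generalized quotient}
$$W/U=\{x\in W\mid \ell(xy)=\ell(x)+\ell(y)\mbox{ for all }y\in U\},$$
and asked when the multiplication $W/U\times U\longrightarrow W$ is bijective. Let $U=[e,u]_R$. For $W=\Sym_n$, Gaetz and Gao \cite{GG2} proved that this map is always surjective, which implies a $q$-analogue of Sidorenko's inequality. They conjectured the same for every finite Weyl group. Following Wei \cite{Wei}, they also proved that the map is bijective when $u$ is separable, in any finite Weyl group. They obtained the converse in type $A$ and conjectured it in general; Liu and Yu \cite{LY} confirmed it in type $B$. To our knowledge, neither conjecture has been settled for all types.\\

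We prove here that the map is surjective in every Coxeter group, finite or not (theorem \ref{surj}), and that it is bijective if, and only if, $u$ is separable (theorem \ref{equal}). In particular, for any finite Coxeter group:
$$|[e,u]_R|\,|[u,w_0]_R|\geq |W|,$$
with equality exactly for separable elements (corollaries \ref{sido} and \ref{final}). The proofs do not use the classification.

The second conjecture of \cite{GG2} also covers length-additive bijections $X\times Y\longrightarrow W$ where $X$ and $Y$ are arbitrary subsets. We prove it when $X$ and $Y$ are ideals of the weak orders (corollary \ref{split}), and we show that this hypothesis cannot be removed for the dihedral group of order $16$. We do not decide whether it can be removed for all Weyl groups, as it can in types $A$ and $B$ \cite{GG2,LY}.\\

The method has a parallel in Foissy's deformation of the Hopf algebra of plane posets \cite{F}. The pairings of that paper are weighted sums over pictures \cite{MR}. One of them weights a picture by its Coxeter length; another is shown to be nondegenerate by isolating an extreme term, found by pairing $P$ with $\iota(P)$. The first construction is the type $A$ case of a pairing on Coxeter groups, where pictures correspond to \emph{overlaps}. The extreme terms of this pairing give the surjectivity, and the pairing of $u$ with its complement detects the case of equality. The proof of \cite{GG2} for $\Sym_n$ also selects an extremal element in the intersection of a left and a right interval, but it relies on wiring diagrams. We use instead the classical raising and lowering operators of the $0$-Hecke monoid \cite{He,KM}, applied in alternation.\\

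Section 1 collects what we need on roots, on these operators and on plane posets. Section 2 introduces the pairing and proves the surjectivity and the inequality. Section 3 treats the case of equality and the splittings.

\section{Reminders and notations}

\subsection{Coxeter groups}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $e$ is its unit, $\ell$ its length and $\leq$ its Bruhat order. A product $x_1\cdots x_k$ is \emph{reduced} if its length is $\ell(x_1)+\dots+\ell(x_k)$. If $w=xy$ is reduced, $x$ is a \emph{prefix} and $y$ a \emph{suffix} of $w$, and we write $x\leq_R w$ and $y\leq_L w$. The \emph{support} $\supp(w)$ is the set of generators occurring in a reduced word of $w$.

Let $V$ be the geometric representation, with invariant form $B$, simple roots $\alpha_s$, roots $\Phi$ and positive roots $\Phi^+$. The reflection in a root $\alpha$ is $t_\alpha(\beta)=\beta-2B(\beta,\alpha)\alpha$. For $y\in W$ and $I\subseteq S$, we put:
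$$N(y)=\{\beta\in\Phi^+\mid y^{-1}\beta\notin\Phi^+\},\qquad V_I=\mathrm{Span}(\alpha_s,\ s\in I),\qquad \Psi_I=\Phi^+\setminus V_I.$$
The root system of the parabolic subgroup $W_I$ is $\Phi\cap V_I$. The following facts are standard \cite{BB,Hum}.

\begin{prop}\label{roots}
Let $x,y\in W$ and $I\subseteq S$.
\begin{enumerate}
\item $|N(y)|=\ell(y)$, and $\alpha_s\in N(y)$ if, and only if, $sy<y$.
\item The product $xy$ is reduced if, and only if, $N(x^{-1})\cap N(y)=\emptyset$; in this case $N(xy)=N(x)\sqcup xN(y)$. Moreover, $x\leq_R y$ if, and only if, $N(x)\subseteq N(y)$.
\item A root which is a positive combination of elements of $N(y)$ belongs to $N(y)$. The same holds for $\Phi^+\setminus N(y)$.
\item $N(y)$ spans $V_{\supp(y)}$.
\item $\Psi_I$ is stable under $W_I$. There is a unique factorization $y=y_I\,{}^Iy$, with $y_I\in W_I$ and ${}^Iy$ of minimal length in $W_Iy$. It is reduced, and
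$$N(y)\cap V_I=N(y_I),\qquad N(y)\cap\Psi_I=y_IN({}^Iy).$$
The map $y\mapsto{}^Iy$ preserves the Bruhat order.
\end{enumerate}
\end{prop}

{\bf Notations.} For $u\in W$, we put:
\begin{eqnarray*}
Y_u&=&[e,u]_R\;=\;\{y\in W\mid N(y)\subseteq N(u)\},\\
X_u&=&W/Y_u\;=\;\{x\in W\mid N(x^{-1})\cap N(u)=\emptyset\}.
\end{eqnarray*}
So $x\in X_u$ if, and only if, $xu$ is reduced. If $W$ is finite, with longest element $w_0$, then $N(yw_0)=\Phi^+\setminus N(y)$. Hence $X_u=[e,w_0u^{-1}]_L$, and $x\mapsto x^{-1}w_0$ is a bijection from $X_u$ to $[u,w_0]_R$.

\subsection{Raising and lowering operators}

We fix a reduced word for each element of $W$.

\begin{defi}
Let $s\in S$ and $y\in W$. We denote by $s\up y$ the longer, and by $s\dn y$ the shorter, of $y$ and $sy$. Similarly, $y\up s$ and $y\dn s$ are the longer and the shorter of $y$ and $ys$. If $a\in W$ has reduced word $s_1\cdots s_k$, we put:
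$$\begin{array}{rclcrcl}
a\up y&=&s_1\up(\cdots(s_k\up y)\cdots),&\quad&y\up a&=&(\cdots(y\up s_1)\cdots)\up s_k,\\[1mm]
a\dn y&=&s_k\dn(\cdots(s_1\dn y)\cdots),&&y\dn a&=&(\cdots(y\dn s_k)\cdots)\dn s_1.
\end{array}$$
\end{defi}

The operation $\up$ is the Demazure product \cite{KM}, and $\dn$ is its decreasing counterpart \cite{He}. The results do not depend on the chosen words, but we shall not need this. We include a proof of the properties we use.

\begin{lemma}\label{hecke}
Let $a,c,y\in W$.
\begin{enumerate}
\item $(a\up y)\up c=a\up(y\up c)$ and $(a\dn y)\dn c=a\dn(y\dn c)$.
\item There are reduced factorizations $a\up y=a'y$ and $y=a''(a\dn y)$, where each of $a'$, $a''$ is equal to $a$ or shorter than $a$. If $ay$ is reduced, then $a\up y=ay$ and $a\dn(ay)=y$. The mirror statements hold on the right.
\item Let $s\in\supp(a)$. If $sy>y$, then $s\in\supp(a')$. If $sy<y$, then $s\in\supp(a'')$.
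\end{enumerate}
\end{lemma}

\begin{proof}
1. It is enough to treat two generators $a=s$ and $c=t$. Let $y_0$ be of minimal length in $\{y,sy,yt,syt\}$. By the exchange condition, either $\ell(sy_0t)=\ell(y_0)+2$ or $sy_0=y_0t$. In the first case, $s^iy_0t^j$ has length $\ell(y_0)+i+j$ for $i,j\in\{0,1\}$; the left operator only modifies $i$ and the right operator only modifies $j$, so they commute. In the second case the set has two elements, and both operators are the same constant map on it.

2. Take for $a'$, respectively $a''$, the product of the letters of $a$ which act nontrivially. Each of them changes the length by $1$, always in the same direction, so the factorizations are reduced. In $a\up y$ and $a\dn(ay)$ with $ay$ reduced, all the letters act.

3. By the lifting property \cite[proposition 2.2.7]{BB}, the operators $t\up{}$ and $t\dn{}$ preserve the Bruhat order for all $t\in S$. Moreover, $t\dn g\leq g\leq t\up g$ for all $g$. If $sy>y$, omitting all the letters of $a$ except one occurrence of $s$ therefore gives
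$$y\leq sy\leq a\up y=a'y.$$
Let $I=\supp(a')$. The order-preserving map $g\mapsto{}^Ig$ takes the same value at both ends of this chain. So $sy\in W_Iy$, that is, $s\in I$. If $sy<y$, we argue in the same way with $a\dn y\leq sy\leq y$ and $I=\supp(a'')$.
\end{proof}

\subsection{Plane posets}\label{plane}

Let $(P,\leq_h,\leq_r)$ be a plane poset of cardinality $n$. The union of its two orders is a total order, which identifies $P$ with $\{1,\ldots,n\}$ \cite{F}. There is a unique $u_P\in\Sym_n$ such that $N(u_P)=\{\varepsilon_i-\varepsilon_j\mid i<_r j\}$. The set of linear extensions of $\leq_h$ is $S_P=[e,u_P]_R$, and $u_{\iota(P)}=u_Pw_0$.

For the parameters $(1,0,1,q)$, the second pairing of \cite{F} is given by:
$$\langle P,Q\rangle'_q=\sum_{\sigma\in S_P\cap S_Q^{-1}}q^{\ell(\sigma)}.$$
The sum runs over the prefixes of $u_P$ which are also suffixes of $u_Q^{-1}$.

\section{The deformed pairing}

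\subsection{Construction}

\begin{defi}
Let $w,u\in W$.
\begin{enumerate}
\item An \emph{overlap} of $(w,u)$ is an element $b$ such that there are reduced factorizations $w=ab$ and $u=bc$.
\item An \emph{envelope} of $(w,u)$ is an element $m$ with reduced factorizations $m=au=wc$.
\end{enumerate}
In both cases, $a$ is called the \emph{offset}. We put:
$$\langle w,u\rangle_q=\sum_{b\mbox{\scriptsize\ overlap of }(w,u)}q^{\ell(b)}.$$
\end{defi}

As $e$ is always an overlap, this polynomial is nonzero. For $W=\Sym_n$, section \ref{plane} gives $\langle P,Q\rangle'_q=\langle u_Q^{-1},u_P\rangle_q$.

\begin{lemma}\label{step}
Let $w,u\in W$.
\begin{enumerate}
\item If $(w,u)$ has an overlap with offset $a$, then $a\up u$ is an envelope.
\item If $(w,u)$ has an envelope with offset $a$, then $a\dn w$ is an overlap.
\end{enumerate}
In both cases, the new offset is equal to $a$ or shorter than $a$.
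\end{lemma}

\begin{proof}
1. Let $w=ab$ and $u=bc$ be reduced. By lemma \ref{hecke}:
$$a\up u=a\up(b\up c)=(a\up b)\up c=w\up c.$$
The left-hand side has $u$ as a suffix, and the right-hand side has $w$ as a prefix.

2. Let $m=au=wc$ be reduced. Then $a\dn m=u$ and $m\dn c=w$, so:
$$a\dn w=a\dn(m\dn c)=(a\dn m)\dn c=u\dn c.$$
The left-hand side is a suffix of $w$, and the right-hand side is a prefix of $u$.

The new offsets are the elements $a'$ and $a''$ of lemma \ref{hecke}-2, for $y=u$ and $y=w$ respectively.
\end{proof}

\subsection{Terms of top degree}

\begin{theo}\label{surj}
Let $w,u\in W$, and let $b$ be an overlap of $(w,u)$ whose length is the degree of $\langle w,u\rangle_q$. Then $wb^{-1}\in X_u$. Consequently, for all $u\in W$, the following map is surjective:
$$\mu_u:\left\{\begin{array}{rcl}X_u\times Y_u&\longrightarrow&W\\(x,y)&\longmapsto&xy.\end{array}\right.$$
\end{theo}

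\begin{proof}
The offset $a=wb^{-1}$ has minimal length among the offsets of overlaps. Lemma \ref{step}-1 gives an envelope, with offset $a_1$. Lemma \ref{step}-2, applied to this envelope, gives an overlap, with offset $a_2$. Then:
$$\ell(a)\leq\ell(a_2)\leq\ell(a_1)\leq\ell(a).$$
So $a_1=a$. As $a_1$ is the offset of an envelope, $au$ is reduced, that is, $a\in X_u$. Finally, $w=ab$ and $b\in Y_u$.
\end{proof}

{\bf Remark.} This gives an algorithm. Start from the overlap $e$, whose offset is $w$, and apply the two points of lemma \ref{step} in turn. After at most $\ell(w)+1$ steps, two consecutive offsets are equal to the same element $a$. Then $(a,a^{-1}w)$ is a preimage of $w$.\\

{\bf Example.} In $\Sym_3$, let $w=u=s_1s_2$. The overlap $e$ gives the envelope $s_2s_1s_2$, with offset $s_2$. This gives the overlap $s_2\dn w=s_1s_2$, with offset $e$. The preimage of $w$ is $(e,s_1s_2)$.

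\subsection{Sidorenko's inequality}

For $Z\subseteq W$, we put $Z(q)=\sum_{z\in Z}q^{\ell(z)}$.

\begin{cor}\label{sido}
For all $u\in W$, the series $X_u(q)Y_u(q)-W(q)$ has nonnegative coefficients. If $W$ is finite, then $|[e,u]_R|\,|[u,w_0]_R|\geq|W|$.
\end{cor}

\begin{proof}
All the products $xy$ with $x\in X_u$ and $y\in Y_u$ are reduced, so:
$$X_u(q)Y_u(q)-W(q)=\sum_{w\in W}\left(|\mu_u^{-1}(w)|-1\right)q^{\ell(w)}.$$
We conclude with theorem \ref{surj}, taking $q=1$ in the finite case.
\end{proof}

For $W=\Sym_n$ and $u=u_P$, this is Sidorenko's inequality, with the $q$-analogue of \cite{GG2}.\\

{\bf Examples.}
\begin{enumerate}
\item In $\Sym_4$, let $u=s_1s_3s_2$. Then:
$$Y_u=\{e,s_1,s_3,s_1s_3,u\},\qquad X_u=\{e,s_2,s_1s_2,s_3s_2,u\},$$
and $X_u(q)Y_u(q)-W(q)=q^3$.
\item In type $D_4$, with central generator $s_2$, let $u=s_1s_3s_4s_2$. It has $9$ prefixes. There are $192/8=24$ elements with prefix $s_1s_3s_4$, and all of them except $s_1s_3s_4$ have $u$ as a prefix. The inequality reads $9\times23\geq192$.
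\end{enumerate}

\section{The case of equality}

\subsection{Separable elements}

\begin{defi}
Let $u\in W$.
\begin{enumerate}
\item A subset $I\subsetneq S$ is a \emph{cut} of $u$ if $\Psi_I\subseteq N(u)$ or $\Psi_I\cap N(u)=\emptyset$.
\item We say that $u$ is \emph{separable} if $S=\emptyset$, or if $u$ has a cut $I$ such that $u_I$ is separable in $W_I$.
\end{enumerate}
\end{defi}

For Weyl groups, this is a rewording of the definition of \cite{GG1}. The permutation $u_P$ is separable if, and only if, the poset $(P,\leq_h)$ is series-parallel.

The next lemma gives a way of finding cuts.

\begin{lemma}\label{cut}
Let $u\in W$ and $I\subseteq S$. Assume that $E=N(u)\cap\Psi_I$ is stable under $W_I$.
\begin{enumerate}
\item If $su>u$ for all $s\in S\setminus I$, then $E=\emptyset$.
\item If $su<u$ for all $s\in S\setminus I$, then $E=\Psi_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
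Let $r={}^Iu$. As $E=u_IN(r)$ is stable under $W_I$, we have $N(r)=E$.

1. If $r\neq e$, then $N(r)$ contains a simple root $\alpha_s$. It belongs to $N(u)\cap\Psi_I$, so $s\notin I$ and $su<u$, a contradiction.

2. Let $t\in I$. The product $tr$ is reduced, and
$$N(tr)=\{\alpha_t\}\sqcup tE=\{\alpha_t\}\sqcup N(r).$$
So $tr=rt'$ for some $t'\in S$, and $r^{-1}\alpha_t=\alpha_{t'}$. Hence $r^{-1}V_I=V_{I'}$ for a subset $I'$ of $S$. For $s\notin I$, we have $\alpha_s\in E$, so $r^{-1}\alpha_s$ is a negative root.

Now let $\beta\in\Psi_I$. The root $r^{-1}\beta$ is not in $V_{I'}$, and modulo $V_{I'}$ it is a nonnegative combination of negative roots. So it has a negative coordinate on some simple root, and it is a negative root. Therefore $\beta\in N(r)=E$.
\end{proof}

\subsection{Overlaps of an element with itself}

\begin{lemma}\label{period}
Let $y=ay_0$ be a reduced product such that $y_0\leq_R y$, and let $I=\supp(a)$. Then $N(y)\cap\Psi_I=N(y_0)\cap\Psi_I$, and this set is stable under $W_I$.
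\end{lemma}

\begin{proof}
{\it First step.} We have $N(y)=N(a)\sqcup aN(y_0)$, with $N(a)\subseteq V_I$. So:
$$a\big(N(y_0)\cap\Psi_I\big)=N(y)\cap\Psi_I\supseteq N(y_0)\cap\Psi_I.$$
These sets are finite, so the inclusion is an equality. We denote this set by $E$, and we put $\eta=\sum_{\beta\in E}\beta$. Then $aE=E$ and $a\eta=\eta$.\\

{\it Second step.} Let $g$ be $y$ or $y_0$, and let $\alpha\in\Phi^+\cap V_I$. We claim that:
\begin{itemize}
\item $B(\eta,\alpha)\geq0$ if $\alpha\in N(g)$, and $B(\eta,\alpha)\leq0$ if $\alpha\notin N(g)$.
\item If $B(\eta,\alpha)=0$, then $t_\alpha E=E$.
\end{itemize}
We group the terms of $B(\eta,\alpha)=\sum_{\beta\in E}B(\beta,\alpha)$ according to the orbits of $t_\alpha$ on $\Psi_I$. Fixed points contribute $0$. Any other orbit is a pair $\{\beta,\beta'\}$ with
$$\beta=\beta'+k\alpha,\qquad k>0,\qquad B(\beta,\alpha)=-B(\beta',\alpha)>0.$$
It contributes $0$ unless exactly one of its elements belongs to $E$. Consider such a pair, and apply proposition \ref{roots}-3. If $\alpha\in N(g)$, then $\beta'\in E$ would imply $\beta\in E$, so the element in $E$ is $\beta$ and the contribution is positive. If $\alpha\notin N(g)$, then $\beta'\notin E$ would imply $\beta\notin E$, so the element in $E$ is $\beta'$ and the contribution is negative. This proves both claims.\\

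{\it Last step.} We put:
$$D=\{\alpha\in\Phi^+\cap V_I\mid B(\eta,\alpha)>0\}.$$
By the second step for $g=y_0$, $D\subseteq N(y_0)$. So $D$ is finite, and
$$aD\subseteq aN(y_0)=N(y)\setminus N(a).$$
In particular, the roots of $aD$ are positive. They belong to $V_I$ and $a\eta=\eta$, so $aD\subseteq D$. Hence $aD=D$, and $D\cap N(a)=\emptyset$.

Let $\alpha\in N(a)$. Then $B(\eta,\alpha)\leq0$, as $\alpha\notin D$. Also $B(\eta,\alpha)\geq0$, by the second step for $g=y$. So $\eta$ is orthogonal to $N(a)$, which spans $V_I$. In particular $B(\eta,\alpha_t)=0$ for all $t\in I$, and the second step gives $tE=E$.
\end{proof}

\begin{prop}\label{nocut}
Assume that $S\neq\emptyset$ and that $u\in W$ has no cut. Then $X_u\cap Y_u$ contains an element of support $S$.
\end{prop}

\begin{proof}
Let $a$ be the offset of an overlap or of an envelope of $(u,u)$, and let $I=\supp(a)$. We first observe that
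\begin{equation}\label{stable}
N(u)\cap\Psi_I\mbox{ is stable under }W_I.
\end{equation}
For an overlap $u=ab=bc$, this is lemma \ref{period} with $y=u$ and $y_0=b$. For an envelope $m=au=uc$, it is the same lemma with $y=m$ and $y_0=u$.

We now start from the overlap $e$ of $(u,u)$ and apply the two points of lemma \ref{step} in turn. We obtain offsets $a_0=u,a_1,a_2,\ldots$, which belong to overlaps for even indices and to envelopes for odd indices. Let us prove by induction that $\supp(a_k)=S$. This holds for $k=0$, for otherwise $\supp(u)$ would be a cut. Assume that it holds for $k$, and let $I=\supp(a_{k+1})$.
\begin{itemize}
\item If $k$ is even, then $a_k\up u=a_{k+1}u$. By lemma \ref{hecke}-3, $I$ contains every $s$ such that $su>u$. By (\ref{stable}) and lemma \ref{cut}-2, $\Psi_I\subseteq N(u)$.
\item If $k$ is odd, then $u=a_{k+1}(a_k\dn u)$. By lemma \ref{hecke}-3, $I$ contains every $s$ such that $su<u$. By (\ref{stable}) and lemma \ref{cut}-1, $\Psi_I\cap N(u)=\emptyset$.
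\end{itemize}
As $u$ has no cut, $I=S$ in both cases.

Each $a_{k+1}$ is equal to $a_k$ or shorter, so $a_{k+1}=a_k$ for some $k$. This element is the offset of an overlap of $(u,u)$, so it belongs to $Y_u$. It is also the offset of an envelope, so it belongs to $X_u$.
\end{proof}

\subsection{Characterization}

\begin{theo}\label{equal}
For all $u\in W$, the following conditions are equivalent:
\begin{enumerate}
\item $\mu_u:X_u\times Y_u\longrightarrow W$ is bijective.
\item $X_u\cap Y_u=\{e\}$.
\item $u$ is separable.
\end{enumerate}
\end{theo}

\begin{proof}
We proceed by induction on $|S|$; the case $S=\emptyset$ is trivial. For $I\subseteq S$, we denote by $X'$ and $Y'$ the sets $X_{u_I}$ and $Y_{u_I}$ computed in $W_I$. As $N(u_I)=N(u)\cap V_I$, we have $X'=X_u\cap W_I$ and $Y'=Y_u\cap W_I$.\\

$1\Longrightarrow2$. If $a\in X_u\cap Y_u$, then $\mu_u(a,e)=\mu_u(e,a)$, so $a=e$.\\

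$2\Longrightarrow3$. By proposition \ref{nocut}, $u$ has a cut $I$. Then $X'\cap Y'=\{e\}$, so $u_I$ is separable by the induction hypothesis.\\

$3\Longrightarrow1$. The argument is that of \cite{GG2}. Let $I$ be a cut such that $u_I$ is separable. By the induction hypothesis, the multiplication $X'\times Y'\longrightarrow W_I$ is bijective. Let ${}^IW$ and $W^I$ be the sets of minimal representatives of the cosets $W_Iy$ and $yW_I$.

If $\Psi_I\subseteq N(u)$, then $X_u\subseteq W_I$, so $X_u=X'$. Moreover, $y\in Y_u$ if, and only if, $y_I\in Y'$. So $Y_u=Y'\cdot{}^IW$, and $\mu_u$ is identified with the composition of bijections
$$X'\times Y'\times{}^IW\longrightarrow W_I\times{}^IW\longrightarrow W.$$

If $\Psi_I\cap N(u)=\emptyset$, then $Y_u=Y'$. Proposition \ref{roots}-5, applied to $x^{-1}$, gives $X_u=W^I\cdot X'$. We conclude in the same way with $W^I\times W_I\longrightarrow W$.
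\end{proof}

\begin{cor}\label{final}
For all $u\in W$, $X_u(q)Y_u(q)=W(q)$ if, and only if, $u$ is separable. If $W$ is finite, this is also equivalent to each of the equalities
$$|[e,u]_R|\,|[u,w_0]_R|=|W|,\qquad\langle w_0u^{-1},u\rangle_q=1.$$
\end{cor}

\begin{proof}
By the formula in the proof of corollary \ref{sido} and the surjectivity of $\mu_u$, the equality of series holds if, and only if, $\mu_u$ is bijective. In the finite case, the same is true of the equality of cardinalities. Finally, the overlaps of $(w_0u^{-1},u)$ are the elements of $X_u\cap Y_u$.
\end{proof}

{\bf Remark.} For the first pairing of \cite{F}, there is always exactly one picture from $P$ to $\iota(P)$. For the second pairing, corollary \ref{final} shows that this happens if, and only if, $P$ is series-parallel.

\subsection{Splittings}

\begin{defi}
A \emph{splitting} of $W$ is a pair $(X,Y)$ of subsets such that the multiplication $X\times Y\longrightarrow W$ is bijective and all the products $xy$ are reduced.
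\end{defi}

\begin{cor}\label{split}
Let $W$ be finite. The splittings $(X,Y)$ such that $X$ is closed under suffixes and $Y$ is closed under prefixes are exactly the pairs $(X_u,Y_u)$, with $u$ separable.
\end{cor}

\begin{proof}
These pairs are splittings by theorem \ref{equal}. Conversely, let $(X,Y)$ be a splitting with these closure properties, and write $w_0=vu$ with $v\in X$ and $u\in Y$. Then $N(v^{-1})=\Phi^+\setminus N(u)$. For all $y\in Y$, the product $vy$ is reduced, so $y\in Y_u$. As $Y$ contains $u$ and its prefixes, $Y=Y_u$. In the same way, $X=[e,v]_L=X_u$. So $\mu_u$ is bijective, and $u$ is separable.
\end{proof}

{\bf Example.} The closure hypothesis is needed for general Coxeter groups. In the dihedral group of order $16$, generated by $s$ and $t$, we put:
$$X=\{e,\;t,\;st,\;tst\},\qquad Y=\{e,\;s,\;stst,\;ststs\}.$$
The products $xy$ are $e$, the alternating words of lengths $1$ to $7$ beginning with $s$, and those of lengths $1$ to $8$ beginning with $t$. So $(X,Y)$ is a splitting, and $X=W/Y$. However, $Y$ does not contain the prefix $st$ of $ststs$, and $ststs$ has no cut.

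\end{document}
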